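# Divergence of the spin correlation length in the XY Kagomé antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that the range of spin correlations in the XY Kagomé antiferromagnet diverges as the temperature is lowered. This rules out the temperature-independent decay rate proposed by Cherepanov, Kolokolov, and Podivilov. In every translation-invariant Gibbs state the correlations are, in an integrated sense, at least of order $r^{-3}$ up to distances $(J/T)^{1/13}$. In periodic states the asymptotic correlation length tends to infinity as $T\to0$. For the Villain form of the interaction the $r^{-3}$ bound holds up to distances exponentially large in $J/T$.

---

Two-dimensional XY magnets have a low-temperature Kosterlitz–Thouless (KT) phase, in which vortices are bound and correlations fall off as a power of distance [1]. On the Kagomé lattice with antiferromagnetic bonds, this picture is complicated by an extensive degeneracy. Up to a common rotation, a ground state assigns one of three colors to each site so that neighbors differ. The cube of the spin does not depend on the color and is the natural order parameter [2]. The spin itself does, so its correlations are governed by the statistics of colorings. For these, neither the usual correlation inequalities nor a low-temperature contour expansion is available.

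Cherepanov, Kolokolov, and Podivilov [3] treated the chiralities of the triangles as independent. They found that, at any temperature below the KT transition, the spin correlation loses a factor $1/2$ per bond. Field-theoretic arguments point elsewhere. Starting from Baxter's solution [4], Huse and Rutenberg [2] argued that the colorings form a surface at its roughening point, with spin correlations $r^{-4/3}$; see also Ref. [5]. Korshunov's renormalization-group analysis [6] predicts that thermal defects cut this power law off at a length exponentially large in $J/T$. It also predicts that anharmonic spin waves order the chiralities below about $10^{-4}J$. Tensor-network calculations [7] find exponential decay throughout the low-temperature phase. None of these arguments is a proof. The rigorous results for related loop models [8] rely on positive association and do not cover the fully packed case needed here.

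In this paper we prove lower bounds on the spin correlations of the infinite system at positive temperature. They hold for the full cosine interaction, with its vortices and anharmonicity, and we know of no earlier rigorous bounds of this kind. For the Villain interaction they reach the exponential scale anticipated in Ref. [6].

Let $\omega=e^{2\pi i/3}$. The centers $p$ of the hexagons form a triangular lattice, whose edges we orient along $e_1=1$, $e_2=\omega$, $e_3=\omega^2$. The Kagomé sites are the midpoints of these edges. We write $S_j(p)$ for the spin on the edge from $p$ to $p+e_j$ and regard it as a complex number of modulus one. Each triangle $\Delta$ carries three mutually neighboring spins, with sum $S_\Delta$. The Gibbs weight is
$$
\exp\Big(-\beta\sum_\Delta |S_\Delta|^2\Big),\qquad \beta=J/2T. \tag{1}
$$
We study
$$
G_j(z)=\mathrm{Re}\,\langle \bar S_j(0)S_j(z)\rangle,\qquad K(R)=\sum_{j=1,2}\ \sum_{|z|\le R}|z|^2\,|G_j(z)| . \tag{2}
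$$
Exponential decay makes $K(R)$ saturate, whereas decay as $|z|^{-3}$ gives $K(R)\propto R$. A *periodic state* is a subsequential limit, as $N\to\infty$, of the Gibbs measures on the tori with periods $Ne_1$ and $N(e_2-e_3)$. The letters $c,C$ denote positive numerical constants that may change from line to line. Both $\beta$ and $R$ are assumed larger than suitable numerical constants $\beta_0$ and $R_0$.

We proceed in four steps. First we bound from below the height fluctuations of colorings in a finite region, uniformly in the boundary colors. Next we show that any spin field which locally resembles a random coloring has $K(R)\ge cR$. We then verify this resemblance for the model (1), obtaining Eq. (15), and use reflection positivity to bound its asymptotic correlation length, Eq. (19). Finally we treat the Villain model, with the result (23). The height and loop representations are those of Refs. [2,4,5]. The use of the total turning of a loop is in the spirit of parafermionic observables [9].

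A *coloring* is a configuration with spins in $\{1,\omega,\omega^2\}$ and all $S_\Delta=0$. It has a height function defined by $h(p+e_j)-h(p)=S_j(p)$. For each color $a$ put $H_a=(2/\sqrt3)\,\mathrm{Im}(\bar a h)$. Then
$$
\sum_a H_a=0,\qquad \sum_a H_a^2=2|h|^2 . \tag{3}
$$
Along edges of colors $a,a\omega,a\omega^2$, the function $H_a$ changes by $0,+1,-1$ respectively. Its level lines, the *$a$-contours*, join the centers of triangles across the edges whose color is not $a$. We orient them with the larger value of $H_a$ on the left.

Along the oriented boundary of a triangle the colors are $a,a\omega^\sigma,a\omega^{2\sigma}$. The staggered chirality $\sigma(\Delta)=\pm1$ does not depend on the starting color $a$. The value of $H_a$ at the corner opposite the edge of color $a$ exceeds that at the other two corners by $\sigma$, and the $a$-contour bends around this corner. Hence *all three contours through $\Delta$ turn by the same angle* $\sigma\pi/3$, counted positive to the left.

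The level $\ell_a$ of a contour is the mean of the values of $H_a$ on its two sides. It equals the average of $H_a$ over the corners of $\Delta$ plus $\sigma/6$. By Eq. (3),
$$
\sum_a\sigma(\Delta)\,\ell_a(\Delta)=\tfrac12 . \tag{4}
$$

Let $B$ be a rhombus spanned by $Re_1$ and $Re_2$, with $R$ an integer. It contains $2R^2$ triangles. Fix any boundary colors that admit an extension, and give all extensions equal probability. The contours are closed loops and arcs ending on the boundary.

The sum of $\sigma$ along a loop $\gamma$ is $6\epsilon_\gamma$, where $\epsilon_\gamma=1$ if the loop runs counterclockwise and $-1$ otherwise. An arc meets the boundary at right angles. Closing it along the convex boundary shows that it turns by at most $\pi$, so its sum of $\sigma$ is at most 3 in absolute value. There are at most $2R$ arcs of each kind. Thus, for each $a$,
$$
\sum_{\Delta\subset B}\sigma(\Delta)=6\sum_{a\text{-loops}}\epsilon_\gamma+\Theta_a(B),\qquad |\Theta_a(B)|\le 6R, \tag{5}
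$$
where $\Theta_a$ is the contribution of the arcs.

Exchanging the two colors on a loop reverses that loop and leaves the other $a$-contours unchanged. Therefore, given the edges of color $a$, the arcs are fixed and the $\epsilon_\gamma$ are independent uniform signs. Each loop adds $\epsilon_\gamma$ to $H_a$ at the points that it encloses.

Let $n$ be the total number of loops of the three kinds, and sum Eq. (4) over $B$. The level of a loop is $\epsilon_\gamma/2$ plus a quantity independent of $\epsilon_\gamma$, so each loop contributes 3 on average. The level of an arc can be read off at either end. With $h=0$ at the base corner of $B$, the arcs contribute at most
$$
\tfrac32\sum_a\sum_{p\in\partial B}|H_a(p)|\le\tfrac32\sqrt6\sum_{p\in\partial B}|h(p)|
$$
in absolute value. The Schwarz inequality gives
$$
\langle n\rangle\ge \frac{R^2}{3}-5R\sqrt{Q_B},\qquad Q_B=\frac1{4R}\sum_{p\in\partial B}|h(p)|^2 . \tag{6}
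$$
The leading term agrees with the loop density obtained from the exact free energy in Ref. [10].

Next let $X$ and $X_a$ be the sums of $h$ and $H_a$ over the $R^2$ points $m_1e_1+m_2e_2$ of $B$ with $0\le m_1,m_2<R$. The left side of Eq. (5) does not depend on $a$, and $\sum_aX_a=0$. Taking the covariance of Eq. (5) with $X_a$ and summing over $a$, we get
$$
0=6\Big\langle\sum_a\sum_{a\text{-loops}}A(\gamma)\Big\rangle+\sum_a\mathrm{Cov}(\Theta_a,X_a),
$$
where $A(\gamma)\ge1$ is the number of lattice points inside $\gamma$. Consequently
$$
6\langle n\rangle\le\Big(\sum_a\mathrm{Var}\,\Theta_a\Big)^{1/2}\big(2\,\mathrm{Var}\,X\big)^{1/2},\qquad \mathrm{Var}\,X=\langle|X-\langle X\rangle|^2\rangle. \tag{7}
$$

The bound $\mathrm{Var}\,\Theta_a\le36R^2$ from Eq. (5) is too weak for our purpose. We improve it by averaging over many rhombi. Let $\Lambda$ be a rhombus of side $R^2$, divided by a grid into $R^2$ cells $B$ of side $R$. Take the uniform measure on its colorings with any fixed boundary colors. Given the colors on the grid, the cells are independent and uniformly colored. We denote conditional averages in a cell by $\mathrm E_B$ and $\mathrm{Var}_B$.

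Applying Eq. (5) to $\Lambda$ and to the cells gives
$$
\sum_B\Theta_a(B)=\Theta_a(\Lambda)+6\sum_{\gamma\text{ crossing the grid}}\epsilon_\gamma .
$$
There are at most $2R^3$ interior grid edges, so at most $R^3$ of the $a$-loops cross the grid. Also $|\Theta_a(\Lambda)|\le6R^2$. Jensen's inequality and the independence of the signs yield
$$
\sum_B\big\langle\ln \mathrm E_B\,e^{\lambda\Theta_a(B)}\big\rangle\le\ln\Big\langle e^{\lambda\sum_B\Theta_a(B)}\Big\rangle\le 6|\lambda|R^2+18\lambda^2R^3 . \tag{8}
$$
We add these inequalities for $\lambda=\pm1/(6R)$. With $\Theta'$ an independent copy of $\Theta$,
$$
\mathrm E e^{\lambda\Theta}\,\mathrm E e^{-\lambda\Theta}=\mathrm E\cosh\lambda(\Theta-\Theta')\ge1+\lambda^2\mathrm{Var}\,\Theta .
$$
Since $\lambda^2\mathrm{Var}_B\Theta_a\le1$ and $\ln(1+x)\ge x/2$ on $[0,1]$, we find
$$
\overline{\mathrm{Var}_B\Theta_a}\le216R . \tag{9}
$$
Here and in the next paragraph, the bar denotes the average over cells and over grid colors.

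If $\overline{Q_B}\le R^2/900$, Eq. (6) gives $\overline n\ge R^2/6$. Equations (7) and (9) then give $\overline{\mathrm{Var}_BX}\ge R^3/1296$. To eliminate the additive constant in $h$ we compare adjacent cells:
$$
Y_B=\frac{X_{B+Re_1}-X_B}{R^2}=\frac1{R^2}\sum_{t=0}^{R-1}\sum_i f(i)\,S_1(p_B+ie_1+te_2). \tag{10}
$$
Here $p_B$ is the base corner, and $f$ is the convolution of the indicator of $\{0,\dots,R-1\}$ with itself. Given the grid, the variances of the two cells add. Hence, whichever case holds for $\overline{Q_B}$,
$$
\langle\Phi\rangle\ge\frac1{1296},\qquad \Phi=\frac1{R^2}\sum_B\Big(R\,|Y_B|^2+\frac{Q_B}{R^2}\Big). \tag{11}
$$
The term $Y_B$ is omitted in the last column of cells. This bound holds for all boundary colors of $\Lambda$.

We now pass from colorings to spins. For arbitrary spins, $Y_B$ is defined by the last expression in Eq. (10). We define $Q_B$ by summing the spins from $p_B$ to $p$ along at most two sides of $B$. Consider a translation-invariant random field of unit spins with the following two properties.

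(i) $\langle|S_\Delta|^2\rangle\le\delta^2$ for every triangle.

(ii) There are a $\sigma$-field $\mathcal F$ and an event $\mathcal A\in\mathcal F$ of probability at least $1/2$, on which $S_x=e^{iu_x}a_x$ in $\Lambda$, with $a$ a coloring. The phases $u$ and the boundary colors are $\mathcal F$-measurable, and $\sum(u_x-u_y)^2\le R^{-5}$, the sum running over the Kagomé bonds in $\Lambda$. Given $\mathcal F$, every coloring with these boundary colors has at least half of its uniform probability.

Two sites in a pair of adjacent cells are joined by a path of at most $CR$ bonds. On $\mathcal A$, the phase $u$ therefore varies by at most $CR^{-2}$ over such a pair. Replacing $a$ by $S$ changes $|Y_B|$ and $\sqrt{Q_B}$ by at most $C/R$, so $\Phi(S)\ge\Phi(a)/2-C/R$. By Eq. (11) and translation invariance, property (ii) implies
$$
R\,\langle|Y|^2\rangle+R^{-2}\langle Q\rangle\ge c . \tag{12}
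$$

It remains to bound the left side by $K$. A sum of at most $R$ consecutive spins along a side of $B$ has second moment at most $R(1+K(R))$. Thus $\langle Q\rangle\le4R(1+K(R))$. Writing $z=z_1e_1+z_2e_2$, we also have
$$
R^4\langle|Y|^2\rangle=\sum_zU(z_1)W(z_2)G_1(z),
$$
where $U(k)=\sum_if(i)f(i+k)$ and $W(k)=\max(R-|k|,0)$. The increments of $f$ are $\pm1$ at $2R$ points and vanish elsewhere. Hence $0\le U(0)-U(k)\le Rk^2$, and $U(0)\le R^3$.

The kernel $UW$ does not vanish at small $z$, but the triangle constraint allows us to remove that part. Let $\nabla_j$ and $D_j$ be the forward and the central second difference along $e_j$. For the two triangles $\Delta,\Delta'$ of a unit rhombus,
$$
\nabla_2S_1-\nabla_1S_2=S_{\Delta'}-S_\Delta . \tag{13}
$$
Now $D_2G_1(z)=-\mathrm{Re}\langle\nabla_2\bar S_1(0)\nabla_2S_1(z)\rangle$, and similarly for $D_1G_2$. Property (i) therefore gives $|D_2G_1-D_1G_2|\le8\delta$.

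Let $V$ be $-1/2$ times the convolution of $W$ with $\max(2R-|k|,0)$. Then $|V|\le R^3$, $V(k)=0$ for $|k|\ge3R$, and
$$
DV(k)=W(k)-\tfrac12W(k-2R)-\tfrac12W(k+2R).
$$
Choose $0\le\chi\le1$, equal to 1 for $|k|\le R$ and to 0 for $|k|\ge2R$, with $|D\chi|\le CR^{-2}$. For $w(z)=U(0)\chi(z_1)V(z_2)$, summation by parts gives
$$
R^4\langle|Y|^2\rangle=\sum_z\big[(UW-D_2w)\,G_1+(D_1w)\,G_2+w\,(D_2G_1-D_1G_2)\big].
$$
When $|z_1|,|z_2|<R$, the first kernel is $(U(z_1)-U(0))W(z_2)$ and the second is zero. Elsewhere both are at most $CR^4$ in absolute value. Both are thus bounded by $CR^2|z|^2$, and they vanish for $|z|>5R$. The last term is at most $C\delta R^8$. Substituting into Eq. (12), we conclude that (i) and (ii) imply
$$
K(5R)\ge cR\qquad\text{if }\delta R^5\text{ is smaller than a numerical constant.} \tag{14}
$$

We verify the two properties for the model (1), with $R\le\beta^{1/13}$. A translation-invariant Gibbs state maximizes the entropy minus $\beta$ times the energy per site [11]. The entropy relative to uniform angles is nonpositive. Compare with a product state whose spins lie within $\beta^{-1/2}$ of a translation-invariant ground state. This state has energy $O(1/\beta)$ and entropy $-O(\ln\beta)$. Hence (i) holds with $\delta^2=C\ln\beta/\beta$, and $\delta R^5\to0$ as $\beta\to\infty$.

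By Markov's inequality, $\sum_{\Delta\subset\Lambda}|S_\Delta|^2\le4R^4\delta^2$ with probability at least $1/2$. On this event the angle between neighboring spins is $\pm2\pi/3+d$, with $|d|\le C|S_\Delta|$. The circulation of $d$ around a triangle or hexagon is a multiple of $2\pi/3$. It is also small, so it is zero, and $d$ is a gradient. Therefore $S=e^{iu}a$ in $\Lambda$, with $a$ a coloring and
$$
\sum(u_x-u_y)^2\le\eta^2,\qquad \eta^2=CR^4\delta^2\le R^{-5}.
$$

Let $\mathcal A$ be the event that such a representation exists, and fix $u$ at one boundary site to be the angle of that spin. Let $\mathcal F$ be generated by $\mathcal A$, all the cubes $S_x^3$, and all spins that are not interior to $\Lambda$. On $\mathcal A$ these data determine $u$. Given them, the colorings occur with their Gibbs weights. If $d_1,d_2,d_3$ are the increments of $u$ around a triangle, then
$$
|S_\Delta|^2=\sum_i(1-\cos d_i)\mp\sqrt3\sum_i(\sin d_i-d_i),
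$$
and only the sign depends on the coloring. The weights of any two colorings thus differ by a factor of at most $\exp(C\beta\eta^3)$. Since $\beta\eta^3\le CR^6\beta^{-1/2}(\ln\beta)^{3/2}\to0$, property (ii) follows.

Applying Eq. (14) with $\lfloor R/5\rfloor$ in place of $R$, we arrive at our first result. *In every translation-invariant Gibbs state of the XY Kagomé antiferromagnet with $\beta\ge\beta_0$,*
$$
K(R)\ge cR\qquad\text{for all }\ R_0\le R\le\beta^{1/13}. \tag{15}
$$

This has a pointwise consequence. Distances $|z|\le r$ contribute at most $Cr^4$ to $K$, while $\sum_{0<|z|\le R}|z|^{-1}\le CR$. So for each such $R$ there are $j$ and $z$ with
$$
|G_j(z)|\ge c|z|^{-3},\qquad cR^{1/4}\le|z|\le R. \tag{16}
$$
A bound $|G_j(z)|\le\Gamma e^{-|z|/L}$ with $\Gamma\ge1$ therefore requires $L\ge c\beta^{1/52}/\ln(\Gamma\beta)$.

The formula of Ref. [3] might still be read as an asymptotic statement at fixed temperature, with an arbitrarily large prefactor. We exclude this as well. In a periodic state, let $\xi$ be the infimum of the lengths $L$ for which $\sup_{x,y}|\langle\bar S_xS_y\rangle|e^{|x-y|/L}$ is finite. Suppose $\xi<\infty$ and put $m=1/(2\xi+1)$.

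Number the horizontal lattice lines, which are $\sqrt3/2$ apart. They pass through Kagomé sites and cut no bonds, so the state is reflection positive with respect to each of them [12]. Let $F$ be a finite linear combination of spins on or below line 0. Let $F^{(k)}$ be its mirror image in line $k\ge0$, and put $\alpha_k=\langle\bar FF^{(k)}\rangle\ge0$.

The reflection Schwarz inequality, applied to $F$ and its translate two rows down, gives $\alpha_{k+1}^2\le\alpha_k\alpha_{k+2}$. Since $\alpha_k=O(e^{-2mk})$, this log-convexity implies $\alpha_k\le e^{-2mk}\|F\|^2$, where $\|F\|^2=\langle|F|^2\rangle$. A second Schwarz inequality gives, for $F'$ supported on or above line $k$,
$$
|\langle\bar FF'\rangle|\le e^{-mk}\|F\|\,\|F'\| . \tag{17}
$$

We apply this to $F_t=\sum_ib(i)S_1(ie_1+te_2)$ with finitely supported real weights $b$. For $t=\lceil1/m\rceil\le2/m$ it gives $\|F_t-F_0\|\ge\|F_0\|$. Each difference $F_{t+1}-F_t$ can be summed by parts using Eq. (13). Hence
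$$
\|F_0\|\le\frac2m\Big[\,\Big\|\sum_i\big(b(i)-b(i-1)\big)S_2(ie_1)\Big\|+2\delta\sum_i|b(i)|\,\Big]. \tag{18}
$$
Taking $b$ to be the indicator of an interval bounds the norms of the sums along the horizontal sides of $B$ by $C/m$. The sums along the other sides have second moments at most $CR/m$, by Eq. (17). So $\langle Q\rangle\le CR/m^2$.

Now take $b=f$. Let $\mu_R$ be the average of $R$ consecutive spins $S_2(ie_1)$, and put $y_R=\|\mu_R\|^2-\|\mu_{2R}\|^2$. By the parallelogram law, $y_R\ge0$ and the first norm in the brackets of Eq. (18) equals $2R\sqrt{y_R}$. Equations (10) and (17) give $\|Y\|^2\le CR^{-3}m^{-1}\|F_0\|^2$. Equation (12) then becomes
$$
c\le Cm^{-3}\big(y_R+\delta^2R^2+R^{-1}\big).
$$
We sum this over the powers of two between $R_0$ and $\beta^{1/13}$. The $y_R$ telescope and the other terms have bounded sums, so $c\ln\beta\le Cm^{-3}$. Thus, *in every periodic state with $\beta\ge\beta_0$,*
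$$
\xi\ge c\,(\ln\beta)^{1/3}, \tag{19}
$$
*where $\xi=\infty$ is allowed.*

The range in Eq. (15) is limited by the anharmonic terms. They are absent from the Villain model [13], in which $S_x=e^{i\theta_x}$ and each bond carries the factor
$$
\sum_{l\in\mathbb Z}\exp(-\beta d_{xy}^2/2),\qquad d_{xy}=\theta_y-\theta_x-\pi-2\pi l .
$$
We work on the torus, which has $2N^2$ hexagons, and orient the bonds cyclically in each triangle. The sum of $d$ around a triangle is $\pi s$ with $s$ odd. For $g=d-\pi s/3$, each triangle has $\sum g=0$ and $\sum d^2=\sum g^2+\pi^2s^2/3$.

Decompose $g=\nabla\varphi+v$, where $\varphi$ has mean zero and $v$ is orthogonal to all gradients. Put $\hat S=Se^{-i\varphi}$. The weight factorizes, so $\varphi$ is a Gaussian free field independent of $(\hat S,s,v)$. The latter variables have the weight $e^{-\beta\mathcal E}$, where
$$
\mathcal E=\frac12\sum v^2+\frac{\pi^2}6\sum(s^2-1),\qquad \hat S_y=\hat S_x\,e^{i\pi(1+s/3)+iv_{xy}} . \tag{20}
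$$
Keeping only $s=\pm1$ gives the gas of $1/3$-vortices coupled to chiralities studied in Ref. [3]. Everything below applies to that model too.

If $\hat G_j$ denotes the correlation of $\hat S$, then
$$
G_j(z)=e^{-\rho/2\beta}\,\hat G_j(z), \tag{21}
$$
where $\rho\le C\ln(2+|z|)$ is the effective resistance between the two sites. The prefactor is at least $c$ for $|z|\le5e^{\beta/28}$. It is therefore enough to treat $\hat S$.

We need to show that $\mathcal E$ has an exponentially small density, and for this we must bound the entropy that vortices can add. Write $s=4k\pm1$, so that $s^2-1\ge8k^2$. Given $v$, the field $\hat S^3$ is fixed up to a rotation, and we choose a cube root of it at each site. Given also the integers $k$, Eq. (20) says that the remaining color variables form a *twisted coloring*. This means that in each triangle the three colors become distinct after multiplication by prescribed cube roots of unity.

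For any multipliers, the number of twisted colorings is at most $C^N\mathcal N$, where $\mathcal N$ is the number of ordinary colorings. To prove this, cut the torus along its $2N$ horizontal lines, each containing $N$ sites. Let $M$ be the transfer matrix of an untwisted strip. Adjacent strips are mirror images, so
$$
\mathcal N=\mathrm{Tr}\,(MM^{\top})^N\ge\|M\|^{2N}.
$$

A strip is a ring of triangles, and the three multipliers of a triangle matter only up to a common factor. Going around the ring and renaming colors, we can remove all multipliers except those on the two lines and one at a single site inside the ring. Those on the lines act as permutation matrices and do not change the norm. Delete the two triangles containing the exceptional site. An untwisted open chain remains, with a matrix $O_{bb'}$ for each pair of end colors $b,b'$. The twisted strip has norm at most $C\max\|O_{bb'}\|$.

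On the other hand, the open chain can always be closed without a twist, by giving the deleted site a color different from both $b$ and $b'$. So $O_{bb'}$ is bounded entrywise by a submatrix of $M$, and $\|O_{bb'}\|\le\|M\|$. The twisted count is thus at most $3^N(C\|M\|)^{2N}\le C^N\mathcal N$, as claimed.

The circulation of $v$ around any cycle is a multiple of $2\pi/3$. It vanishes around triangles, and we write it as $2\pi q/3$ around hexagons. The field $v$ is the orthogonal sum of a part fixed by the charges $q$ and a harmonic part. Each bond borders one hexagon, so by the Schwarz inequality the first part has squared norm at least $(2\pi^2/27)\sum q^2$.

The harmonic part lies in a two-dimensional space. For fixed $q$, two distinct values of it have circulations differing by at least $2\pi/3$ on a cycle of length $O(N)$. They are therefore at least $cN^{-1/2}$ apart, and the Gaussian sum over them is at most $CN$.

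Let $Z(\beta)$ be the sum of $e^{-\beta\mathcal E}$ over configurations modulo rotation. Then $Z(\beta)\ge\mathcal N/3$, while
$$
Z(\beta-1)\le C^N\mathcal N\,\Big[\sum_qe^{-(\beta-1)\pi^2q^2/27}\Big]^{2N^2}\Big[\sum_ke^{-4(\beta-1)\pi^2k^2/3}\Big]^{4N^2}.
$$
Jensen's inequality gives
$$
\langle\mathcal E\rangle\le\ln\frac{Z(\beta-1)}{Z(\beta)}\le CN^2e^{-\pi^2\beta/27}+CN . \tag{22}
$$

By Eq. (20), $|\hat S_\Delta|^2$ is at most $C$ times the contribution of $\Delta$ to $\mathcal E$. For large $N$, the field $\hat S$ therefore satisfies (i) with $\delta^2=Ce^{-\pi^2\beta/27}$. Since $5/28<\pi^2/54$, we have $\delta R^5\to0$ as $\beta\to\infty$ whenever $R\le e^{\beta/28}$.

Let $\mathcal A$ be the event that $k=0$ throughout $\Lambda$ and $\sum_\Lambda v^2\le R^{-5}$. By Markov's inequality, it fails with probability at most $CR^9\delta^2<1/2$. On $\mathcal A$ the charges inside $\Lambda$ vanish. Hence $v=\nabla u$ there, and $\hat S=e^{iu}a$ with $a$ a coloring. Condition on $v$, on all $k$, on $s$ outside $\Lambda$, and on the spins $\hat S$ that are not interior to $\Lambda$. All colorings with the resulting boundary colors then have the same weight (20), so (ii) holds.

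We apply Eq. (14) to $\hat S$, use Eq. (21), and let $N\to\infty$. It follows that *in every periodic state of the Villain Kagomé antiferromagnet with $\beta\ge\beta_0$,*
$$
K(R)\ge cR\qquad\text{for all }\ R_0\le R\le e^{\beta/28}. \tag{23}
$$
Equation (16) holds in this range as well. A bound $|G_j(z)|\le\Gamma e^{-|z|/L}$ with $\Gamma\ge1$ now requires $L\ge ce^{\beta/112}/(\beta+\ln\Gamma)$.

In conclusion, the spin correlations of the XY Kagomé antiferromagnet cannot decay at a temperature-independent rate. They extend at least to a power of $J/T$ (Eq. (15)), and the asymptotic correlation length diverges as $T\to0$ (Eq. (19)). In the harmonic theory they extend to distances exponentially large in $J/T$ (Eq. (23)). These are lower bounds only, and their exponents fall short of the values predicted in Refs. [2,6]. We have not determined the transition temperature or proved algebraic decay of the order parameter at all distances. Whether the correlation length of the cosine model is finite at every positive temperature [7] or infinite at very low temperature [6] is not decided here.

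---

[1] V. L. Berezinskii, Sov. Phys. JETP **32**, 493 (1971); J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).

[2] D. A. Huse and A. D. Rutenberg, Phys. Rev. B **45**, 7536 (1992).

[3] V. B. Cherepanov, I. V. Kolokolov, and E. V. Podivilov, arXiv:cond-mat/9603115.

[4] R. J. Baxter, J. Math. Phys. **11**, 784 (1970).

[5] J. Kondev, J. de Gier, and B. Nienhuis, arXiv:cond-mat/9603170.

[6] S. E. Korshunov, Phys. Rev. B **65**, 054416 (2002).

[7] F.-F. Song and G.-M. Zhang, arXiv:2304.11944.

[8] A. Glazman and I. Manolescu, Commun. Math. Phys. **381**, 1153 (2021); A. Glazman and P. Lammers, arXiv:2306.01527.

[9] H. Duminil-Copin and S. Smirnov, Ann. Math. **175**, 1653 (2012).

[10] J. L. Jacobsen and J. Vannimenus, arXiv:cond-mat/9903242.

[11] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, Berlin, 1988), Chap. 15.

[12] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

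[13] J. Villain, J. Phys. (Paris) **36**, 581 (1975); J. V. José, L. P. Kadanoff, S. Kirkpatrick, and D. R. Nelson, Phys. Rev. B **16**, 1217 (1977).
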